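\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Harmonic maps, lines and tubes]{Harmonic maps, straight lines and hyperbolicity of tubes in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Picard--Landau theorem for harmonic maps into a plane set $X$ of arbitrary shape. The only hypothesis is that segments lying very close to $X$, with midpoint at distance at most $R$ from the origin, have length at most $\exp((\log R)^\kappa)$ for some $\kappa<2$. This gives a general condition for the Kobayashi hyperbolicity of tubes in $\C^2$. We also show that the closure of the range of a nonconstant entire harmonic map of finite order contains a straight line, and that this is false for maps of infinite order. Thus the absence of lines in the closure of the base does not make a tube hyperbolic, and a quantitative hypothesis is unavoidable.

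\medskip
\noindent{\bf Mathematics subject classification} (2020) 32Q45, 32A07, 31A05, 30D35.

\noindent{\bf Keywords} Tube domain. Harmonic map. Picard theorem. Tracts.
\end{abstract}
\maketitle

\section{\bf Introduction}

For a domain $\omega\subset\R^2$, let $T_\omega=\omega+i\R^2$ be the tube with base $\omega$. In \cite[Corollaire 4]{L}, J.-J.~Loeb obtains the following alternative.

\begin{theorem}[Loeb]\label{loeb}
Suppose that $T_\omega$ is not Kobayashi hyperbolic. Then either $\overline\omega$ contains a straight line or, up to a permutation and a change of sign of the coordinates, every real $c$ is the limit of $x_2$ along a sequence of points $(x_1,x_2)\in\omega$ with $x_1\to+\infty$.
\end{theorem}

His proof extends to harmonic maps the renormalization used by Berteloot and Duval \cite{BD}. The second case occurs when one coordinate escapes to infinity during the renormalization. It holds for very many bases, and for these the theorem gives no information.

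Describing the hyperbolic tubes in $\C^2$ has remained an open problem; see \cite[Question 13.6]{JP} and \cite{I2}. For bases contained in a half-plane, Jarnicki and Pflug \cite[Theorem 13.6.6]{JP} gave a sufficient condition which corrects a statement of \cite{L}. Isaev \cite{I1,I2} showed that it is not enough to look at segments lying inside such a base: segments which are merely close to it also matter. For bases whose convex hull is $\R^2$, Huckleberry and Isaev \cite{HI} treated certain epigraphs and spirals. On the side of entire maps, Lewis \cite{Le} deduced Picard's theorem from the fact that a harmonic map from $\C$ into a neighbourhood of bounded width of three suitable rays is constant. Llorente \cite{Ll} extended this to all sets without two opposite asymptotic directions.

All these results are compatible with the guess that a line in $\overline\omega$ is the only obstruction, that is, that the second case of Theorem \ref{loeb} can be deleted. We show that the guess is false, and that it becomes true in a quantitative form.

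\begin{definition}
Let $t\ge R\ge1$. A set $X\subset\R^2$ is \emph{$(R,t)$-opaque} if every closed segment of length $2t$, whose midpoint has norm at most $R$, contains a point at distance at least $1/t$ from $X$.
\end{definition}

This property persists when $R$ decreases or $t$ increases. By compactness, $\overline X$ contains no line if and only if for every $R\geq 1$ there is a $t$ such that $X$ is $(R,t)$-opaque. As in P\'olya's orchard problem, $t$ measures how far one can see. Our results are the following.

\begin{enumerate}
\item If for large $R$ one can take $t=\exp((\log R)^\kappa)$ with $\kappa<2$, then harmonic discs in $X$ satisfy a Landau estimate (Theorem \ref{main}). In particular $T_\omega$ is hyperbolic when $\omega$ has this property. Nothing is assumed about the topology of $\omega$, its boundary or its convex hull.
\item With no bound on $t$, a set whose closure contains no line still carries no nonconstant entire harmonic map of finite order (Theorem \ref{order}).
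\item There is a nonconstant entire harmonic map $\C\to\R^2$ whose range has no line in its closure. More precisely, we remove from the plane a sequence of dilates of one fixed compact set. The resulting tube is hyperbolic if the dilation factors grow moderately, and it contains an entire curve if they grow very fast (Theorem \ref{example}).
\end{enumerate}

The theorems of Lewis and Llorente, and the three main families of \cite{HI}, fall within the range where $t$ is at most a power of $R$. We do not obtain a necessary and sufficient condition for all bases, and we do not determine the critical growth of $t$. It lies between $\exp((\log R)^{2-\varepsilon})$ and a triple exponential.

Section \ref{tracts} contains the proofs of (1) and (2). Instead of renormalizing, we count the components of $\{|f|>R\}$ and show that their number is essentially squared when $R$ is replaced by a multiple of $t$. The combination of a length--area argument with Euler's formula is modelled on Ahlfors' theory of covering surfaces \cite{A}. Estimates on domains bounded by level lines of a coordinate were first applied to tubes in \cite{HI}, where the idea is attributed to Nazarov, Poletsky and Kovalev.

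Section \ref{tubes} gives the applications to tubes and the example. The example is an infinite composition of maps close to the identity on larger and larger sets, in the tradition of Dixon and Esterle \cite{DE}. An entire function needed there is constructed in the appendix.

Our references are \cite{GM} for harmonic measure and \cite{H} for the formulas of Jensen and Poisson--Jensen.

\section{\bf Tracts of harmonic maps}\label{tracts}

\begin{notation}
We write $D_r$ and $C_r$ for the open disc and the circle of radius $r$ about $0$ in $\C$, and $M(r,w)=\max_{C_r}w$. The letter $\Delta$ stands for $D_1$ or $\C$. In $\R^2$ we put $e_\theta=(\cos\theta,\sin\theta)$. For a harmonic map $f$ into $\R^2$, $|f'|$ is the Hilbert--Schmidt norm of its differential.

Let $f:\Delta\to\R^2$ be harmonic. An \emph{$R$-tract} of $f$ is a component of $\{|f|>R\}$. Since $|f|$ is subharmonic, no tract is relatively compact in $\Delta$. So a tract which meets $\overline D_r$ meets every circle $C_s\subset\Delta$ with $s\ge r$. We denote by $n(R,r)$ the number of $R$-tracts containing a point of $\overline D_r$ where $|f|\ge2R$. It is finite, and nondecreasing in $r$.

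Several statements share the hypothesis
\begin{equation}\tag{H}
X\text{ is $(R,t)$-opaque},\qquad S\ge100\,t,\qquad \eta=\frac1{10t}.
\end{equation}
\end{notation}

If $u$ is continuous and subharmonic and $W$ is a component of $\{u>c\}$, then $(u-c)\mathbf 1_W$ is continuous and subharmonic. We use this freely. We also need two consequences of Beurling's projection theorem \cite[Chapter III]{GM}.

\begin{itemize}
\item[(B1)] If $w\ge0$ is continuous and subharmonic near $\overline D_r$ and has a zero on each circle $C_s$ with $\varepsilon r\le s\le r$, then $w(0)\le2\sqrt\varepsilon\,M(r,w)$.
\item[(B2)] If $U\subsetneq\C$ is a simply connected domain, the harmonic measure at $z\in U$ of $\partial U\cap\{|\zeta-b|<\sigma\}$ is at most $C(\sigma/|z-b|)^{1/2}$, with $C$ absolute.
\end{itemize}

The first lemma is purely topological.

\begin{lemma}\label{wind}
Assume {\rm(H)}. Let $\Omega$ be $\Delta$ or a closed rectangle, let $f:\Omega\to X$ be continuous, and let $z_0\in\Omega$ be such that $a=f(z_0)$ satisfies $|a|\le R$. Let $\Sigma$ be either empty or a half-strip
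\[
\{x:\ |\langle x-a,e\rangle|\le4\eta,\ \langle x-a,e^\perp\rangle\ge-t\},
\]
where $(e,e^\perp)$ is an orthonormal basis. Let $E\subset\Omega$ be a connected set with $f(E)\subset\{|x|\ge S\}\cup\Sigma$, and put $E_*=E\cap\{|f|\ge S\}$. Then for some $\theta$, no path from $z_0$ to $E_*$ is contained in $\{\langle f-a,e_\theta\rangle>-\eta\}$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$ and let $P=\{p\notin X\cup\Sigma:\ |p|\le3t\}$. For every $\theta$ there is a $p\in P$ with
\begin{equation}\label{behind}
\langle p-a,e_\theta\rangle<-\eta .
\end{equation}
Indeed, the segment of length $2t$ centred at $a$ and orthogonal to $e_\theta$ contains the centre of an open disc of radius $10\eta$ which misses $X$. The part of this disc where \eqref{behind} holds contains an open disc of diameter $9\eta$, so it is not covered by $\Sigma$.

Any two points $p,q\in P$ can be joined by an arc in $\{|x|<S\}\setminus\Sigma$. Hence $\arg\frac{x-p}{x-q}$ has a continuous branch on $\{|x|\ge S\}\cup\Sigma$ which vanishes at infinity. For $|x|\ge S$ its modulus is at most $2\arcsin\frac3{100}<\frac1{10}$. Fix $q\in P$ and a continuous branch $\varphi_q$ of $\arg(f-q)$ on $\Omega$. Since $E$ is connected, for each $p\in P$ we can choose a continuous branch $\varphi_p$ of $\arg(f-p)$ on $\Omega$ such that
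\[
|\varphi_p-\varphi_q|<\tfrac1{10}\quad\text{on }E_*.
\]

Suppose that the lemma fails. For $\theta\in\R$, let $E_\theta\ne\emptyset$ be the set of points of $E_*$ that can be reached from $z_0$ by a path in $\{\langle f-a,e_\theta\rangle>-\eta\}$. Take $p\in P$ satisfying \eqref{behind}. Along such a path $\langle f-p,e_\theta\rangle>0$. So $\varphi_p$ stays within $\pi/2$ of $\theta+2\pi j$, for an integer $j$ determined by $\varphi_p(z_0)$. Consequently there is a unique integer $j(\theta)$ such that
\[
|\varphi_q-\theta-2\pi j(\theta)|<\tfrac\pi2+\tfrac1{10}\quad\text{on }E_\theta .
\]
A path which is admissible for $\theta$ is admissible for nearby angles. Thus $j$ is locally constant, hence constant on $\R$. But $E_{\theta+2\pi}=E_\theta$ gives $j(\theta+2\pi)=j(\theta)-1$, a contradiction.
\end{proof}

The next lemma is the heart of the matter. It says that a channel between two tracts cannot be long.

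\begin{lemma}\label{channel}
Assume {\rm(H)}. Let $Q=[-m,m]\times[0,1]$ and let $f:Q\to X$ be continuous, and harmonic in the interior. Suppose that $|f|\le2S$ on $Q$, that $|f|\ge S$ on the two horizontal sides, and that every path joining these sides meets $\{|f|\le R\}$. Then $m\le4\log S$.
\end{lemma}

\begin{proof}
Suppose that $m>4\log S$. Put $u_\theta=\langle f,e_\theta\rangle$ and $Q_\mu=[-\mu,\mu]\times[0,1]$.

\emph{Step 1. Let $\mu=m$ or $\mu=m/2$, and let $W$ be a component of $Q_\mu\cap\{u_\theta>c\}$. If $W$ contains a point where $|\re z|\le\mu-m/2$ and $u_\theta\ge c+\eta$, then $W$ meets a horizontal side.}

Otherwise $c\ge-2S$, and $w=(u_\theta-c)\mathbf 1_W$ is at most $4S$ and vanishes on the horizontal sides. By the maximum principle,
\[
w(x+iy)\le4S\,\frac{\cosh x}{\cosh\mu}\,\frac{\cos(y-1/2)}{\cos(1/2)} .
\]
At the given point the right side is less than $10Se^{-m/2}<10/S\le\eta$, a contradiction.

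\emph{Step 2. Choice of a direction.} Call \emph{crossing} a simple arc in $Q_{m/2}$ which joins the two vertical sides and meets the boundary only at its ends. Of two disjoint crossings, one lies above the other. Every crossing meets the line $\re z=0$. So by Step 1, a crossing on which $u_\theta>c+\eta$ cannot lie between two crossings on which $u_\theta<c-\eta$. The same is true with the two inequalities exchanged.

Let $\Theta\subset\R/2\pi\mathbb Z$ be the set of $\theta$ such that, for some $c$, a crossing on which $u_\theta>c+\eta$ lies above a crossing on which $u_\theta<c-\eta$. This set is open. We claim that it is disjoint from $\Theta+\pi$. If $\theta$ belongs to both, there are numbers $c,c'$ and crossings $\gamma_1$ above $\gamma_2$, and $\gamma_3$ above $\gamma_4$, with
\begin{gather*}
u_\theta>c+\eta\ \text{ on }\gamma_1,\qquad u_\theta<c-\eta\ \text{ on }\gamma_2,\\
u_\theta<c'-\eta\ \text{ on }\gamma_3,\qquad u_\theta>c'+\eta\ \text{ on }\gamma_4 .
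\end{gather*}
Turning the rectangle upside down if necessary, we may assume $c\ge c'$. Then $\gamma_1$ and $\gamma_3$ are disjoint. If $\gamma_3$ is above $\gamma_1$, then $\gamma_1$ lies between $\gamma_3$ and $\gamma_2$, which is excluded at the level $c$. If $\gamma_1$ is above $\gamma_3$, then $\gamma_3$ lies between $\gamma_1$ and $\gamma_4$, which is excluded at the level $c'$. This proves the claim. As the circle is connected, there is a $\theta\notin\Theta\cup(\Theta+\pi)$. We fix it and write $u=u_\theta$.

\emph{Step 3. A path with almost straight image.} Let $c_+$ be the supremum, over all crossings, of the minimum of $u$. Let $c_-$ be the infimum, over all crossings, of the maximum of $u$. Put $c=(c_++c_-)/2$. By the choice of $\theta$ we have $c_+-c_-\le2\eta$. So neither $\{u>c+\eta\}$ nor $\{u<c-\eta\}$ contains a crossing, and neither does their union.

If a relatively open subset of a closed rectangle contains no path joining the vertical sides, its complement contains a continuum joining the horizontal sides. Therefore some path $\gamma$ in $Q_{m/2}\cap\{|u-c|<2\eta\}$ joins the horizontal sides. It passes through a point $z_0$ such that $a=f(z_0)$ satisfies $|a|\le R$. On $\gamma$ we have $|\langle f-a,e_\theta\rangle|<4\eta$.

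\emph{Step 4.} Let $e^\perp$ be a unit vector orthogonal to $e_\theta$. If $\langle f-a,e^\perp\rangle$ took both values $t$ and $-t$ on $\gamma$, every point of the segment $a+[-t,t]e^\perp$ would be within $4\eta<1/t$ of $X$, contrary to (H). So, after changing the sign of $e^\perp$ if necessary, $f(\gamma)$ lies in a half-strip $\Sigma$ as in Lemma \ref{wind}. Let $E$ be the union of $\gamma$ and the two horizontal sides of $Q$. By Step 1 with $\mu=m$, for every $\theta'$ the component of $\{u_{\theta'}>u_{\theta'}(z_0)-\eta\}$ containing $z_0$ meets a horizontal side. This contradicts Lemma \ref{wind}.
\end{proof}

We also need an elementary form of the Denjoy--Carleman--Ahlfors estimate.

\begin{lemma}\label{thin}
Let $U_1,\dots,U_N$ be disjoint open subsets of $\C$, with $N\ge32$, and let $0<r<r'$. At least $3N/4$ of the indices $i$ have the following property. Every continuous subharmonic function $w\ge0$ near $\overline D_{r'}$ which vanishes outside $U_i$ satisfies
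\[
M(r',w)\ge\tfrac12\,(r'/r)^{N/400}\,M(r,w).
\]
\end{lemma}

\begin{proof}
We work on the cylinder $\C/2\pi i\mathbb Z$ with the coordinate $\log z$. Put $h=64/N<\pi$. The annulus $r<|z|<r'$ contains $J=\lfloor\log(r'/r)/2h\rfloor$ consecutive bands of width $2h$, each of area $4\pi h$. Say that $i$ is bad for a band if $U_i$ occupies an area greater than $\pi h^2/2$ in it. Each band has at most $8/h=N/8$ bad indices. So at most $N/4$ indices are bad for more than half of the bands.

Suppose that $i$ is not bad for a band. Apply the sub-mean inequality on discs of radius $h$ centred on the middle circle of the band. It shows that $M(\cdot,w)$ at least doubles across the band. Hence $M(r',w)\ge2^{J/2}M(r,w)$ for at least $3N/4$ indices, and $2^{J/2}\ge\frac12(r'/r)^{N/400}$.
\end{proof}

We can now count tracts.

\begin{proposition}\label{branch}
Assume {\rm(H)}. Let $f:\Delta\to X$ be harmonic, let $S$ be a regular value of $|f|$, and let $0<r<r'$ with $\overline D_{r'}\subset\Delta$. Suppose that $N\ge2$ different $R$-tracts each contain a point of $\overline D_r$ where $|f|\ge2S$. Then
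\[
n(S,r')\ge\frac{N^2\log(r'/r)}{48\pi\log S}.
\]
\end{proposition}

\begin{proof}
Call \emph{large} the $n=n(S,r')$ tracts counted by $n(S,r')$. The set $\{|f|=S\}$ is a properly embedded smooth curve in $\Delta$. The closures in $\Delta$ of the large tracts are pairwise disjoint, and each lies in one $R$-tract. We consider only those $s\in(r,r')$ for which $C_s$ is transverse to $\{|f|=S\}$. They form an open set of full measure.

A \emph{bridge} is a closed arc of such a circle $C_s$ with the following two properties. Its interior misses the closures of all large tracts, and its ends lie on the boundaries of two large tracts $A,B$ which are contained in different $R$-tracts. The pair $\{A,B\}$ is the \emph{type} of the bridge. Distinct bridges are disjoint, and $|f|\le2S$ on every bridge.

Each $C_s$ meets large tracts lying in at least $N$ different $R$-tracts, so it carries at least $N$ bridges. Writing $\ell(b)$ for the length of $b$, the Cauchy--Schwarz inequality gives
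\begin{equation}\label{total}
\int_r^{r'}\sum_{b\subset C_s}\frac{ds}{\ell(b)}\ \ge\ \frac{N^2}{2\pi}\log\frac{r'}r .
\end{equation}

We claim that the bridges of one type $\{A,B\}$ contribute at most $8\log S$ to this integral. Each component of $\partial A\cap\Delta$ cuts $\Delta$ in two, and exactly one of these components, say $\alpha$, separates $A$ from $B$. Define $\beta\subset\partial B$ in the same way. Since tracts are not relatively compact, $\alpha$ and $\beta$ are properly embedded lines, and the region between them is a topological strip. The bridges of type $\{A,B\}$ are disjoint crosscuts of this strip from $\alpha$ to $\beta$, so they are linearly ordered.

Two of these bridges, together with subarcs of $\alpha$ and $\beta$, bound a Jordan quadrilateral $V$ which contains the bridges between them. On $\partial V$ we have $|f|\le2S$, so the same holds in $V$. A path from $\alpha$ to $\beta$ joins two different $R$-tracts, so it meets $\{|f|\le R\}$. Map $V$ conformally by $\phi$ onto a rectangle $[-m,m]\times[0,1]$, with the subarcs of $\alpha$ and $\beta$ going to the horizontal sides. Lemma \ref{channel}, applied to $f\circ\phi^{-1}$, gives $2m\le8\log S$. For each intermediate bridge $b$,
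\[
1\le\Big(\int_b|\phi'|\,|dz|\Big)^2\le\ell(b)\int_b|\phi'|^2\,|dz| .
\]
Integrating in $s$, we see that these bridges contribute at most the area $2m$ of the rectangle. The claim follows by monotone convergence, as the two extreme bridges move apart.

Finally, choose one bridge of each type. Inside each large tract, join the ends of the chosen bridges to a base point by arcs that meet only there. We obtain a simple planar graph with $n$ vertices and one edge for each type. By Euler's formula there are at most $3n$ types. So the left side of \eqref{total} is at most $24\,n\log S$.
\end{proof}

\begin{corollary}\label{step}
Assume {\rm(H)}, and let $f,S,r,r'$ be as in the first sentence of Proposition \ref{branch}. Put $A=1600\log S/\log(r'/r)$. If $n(R,r)\ge\max(A,32)$, then
\[
n(S,r')\ge n(R,r)^2/A .
\]
\end{corollary}

\begin{proof}
Let $N=n(R,r)$. Apply Lemma \ref{thin}, between $r$ and $r''=\sqrt{rr'}$, to the $N$ tracts $T$ counted by $n(R,r)$ and to the functions $w=(|f|-R)\mathbf 1_T$. We have $M(r,w)\ge1$. So for at least $3N/4$ tracts, $M(r'',w)\ge\frac12S^2\ge2S$. Proposition \ref{branch}, applied between $r''$ and $r'$, gives the result.
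\end{proof}

The following proposition starts the induction.

\begin{proposition}\label{two}
Assume {\rm(H)} and let $M>S$. There is a constant $K$, depending only on $t$ and $M$, with the following property. If $f:\Delta\to X$ is harmonic, $|f(0)|\le R$, $\overline D_r\subset\Delta$ and $r|f'(0)|\ge K$, then at least two $S$-tracts contain a point of $\overline D_r$ where $|f|\ge M$.
\end{proposition}

\begin{proof}
Choose $\varepsilon\in(0,1)$ with $\eta/(2\sqrt\varepsilon)\ge M+t+1$. By the Cauchy estimates, we can choose $K$ so that $r|f'(0)|\ge K$ forces $M(\varepsilon r,|f|)\ge M$.

Fix $\theta$. Let $u=\langle f-f(0),e_\theta\rangle$, and let $W$ be the component of $\{u>-\eta\}$ containing $0$. We claim that $W\cap\overline D_r$ contains a point where $|f|\ge M$. This is clear if $u>-\eta$ on $\overline D_{\varepsilon r}$. If not, the minimum principle shows that $w=(u+\eta)\mathbf 1_W$ has a zero on each $C_s$ with $\varepsilon r\le s\le r$. Since $w(0)=\eta$, (B1) gives $M(r,w)\ge M+t+1$. The claim follows, because $w\le|f|+t+1$.

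If all the points of $\overline D_r$ where $|f|\ge M$ belonged to a single $S$-tract $E$, this would contradict Lemma \ref{wind} with $\Sigma=\emptyset$.
\end{proof}

Here is the main result.

\begin{theorem}\label{main}
Let $X\subset\R^2$ and $1\le\kappa<2$. Suppose that $X$ is $\big(R,\exp((\log R)^\kappa)\big)$-opaque for all large $R$. Then for every $\rho>0$ there is a constant $C$ such that every harmonic map $f:D_1\to X$ with $|f(0)|\le\rho$ satisfies $|f'(0)|\le C$.
\end{theorem}

\begin{corollary}\label{picard}
Under the same hypothesis, every harmonic map $f:\C\to X$ is constant.
\end{corollary}

\begin{proof}[Proof of the corollary]
Apply the theorem to $z\mapsto f(z_0+\nu z)$ and let $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of the theorem]
Choose $\lambda\in(\kappa,2)$ and put $\rho_k=\exp\exp(L\lambda^k)$ for $k\ge0$. If $L$ is large, then $\rho_0\ge\rho$, and $X$ is $(2\rho_k,\rho_{k+1}/100)$-opaque for all $k$. Put
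\[
r_k=\exp(-1-2^{-k}),\qquad A_k=1600\cdot2^{k+1}\log(2\rho_{k+1}).
\]
Since $\log A_k=O(\lambda^k)$ and $\lambda<2$, the numbers
\[
\sigma_k=\sum_{j\ge k}2^{k-j}\log A_j
\]
are finite. They satisfy $\sigma_k\ge\log A_k$ and $2\sigma_k-\log A_k\ge\sigma_{k+1}$. None of these quantities depends on $f$.

Given $f$, choose regular values $R_k\in[\rho_k,2\rho_k]$ of $|f|$ and put $N_k=n(R_k,r_k)$. Hypothesis (H) holds with $(R,t,S)=(R_k,\rho_{k+1}/100,R_{k+1})$. By Corollary \ref{step},
\[
N_k\ge A_k\quad\Longrightarrow\quad N_{k+1}\ge N_k^2/A_k .
\]
If $N_2\ge e^{\sigma_2}$, induction gives $N_k\ge e^{\sigma_k}>0$ for all $k\ge2$. Then $f$ is unbounded on $\overline D_{1/e}$, which is absurd. Therefore $N_2<e^{\sigma_2}$.

Now apply Proposition \ref{two} with $(R,t,S)=(R_0,\rho_1/100,R_1)$ and $M=4\rho_2$. The constant $K$ does not depend on $f$. Suppose that $|f'(0)|>K/r_2$, and put $r=K/|f'(0)|$. Two $R_1$-tracts then contain a point of $\overline D_r$ where $|f|\ge2R_2$. By Proposition \ref{branch},
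\[
\frac{\log\big(r_2|f'(0)|/K\big)}{12\pi\log(2\rho_2)}\le N_2<e^{\sigma_2}.
\]
This bounds $|f'(0)|$.
\end{proof}

\noindent{\bf Remark.} The proof needs opacity only along a sequence. It is enough that $X$ be $(2\rho_k,\rho_{k+1}/100)$-opaque for a sequence $\rho_k\to\infty$ with $\sum2^{-k}\log\log\rho_k<\infty$.

\subsection{Maps of finite order}

An entire harmonic map $f$ has finite order if $\log\log M(r,|f|)=O(\log r)$. For such maps no quantitative hypothesis is needed, and a much weaker growth condition suffices.

\begin{theorem}\label{order}
Let $f:\C\to\R^2$ be harmonic and nonconstant. Suppose that for some $A$ there are arbitrarily large $r$ with $\log\log M(r,|f|)\le(\log r)^A$. Then the closure of $f(\C)$ contains a straight line.
\end{theorem}

\begin{proof}
Suppose that the closure of $X=f(\C)$ contains no line. We may assume $f'(0)\ne0$. After increasing $A$, we may also assume that $A\ge1$ and that
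\begin{equation}\label{growth}
\log\log M(4r,|f|)\le(\log r)^A
\end{equation}
for arbitrarily large $r$. In this proof, constants may depend on $f$ and $A$ but not on $r$.

\emph{Step 1. There are many tracts.} Choose regular values $R_k$ of $|f|$, with $R_0\ge1+|f(0)|$, such that $X$ is $(R_k,R_{k+1}/100)$-opaque. Propositions \ref{two} and \ref{branch} give $n(R_2,r)\ge c\log r$ for large $r$. Corollary \ref{step} then gives, successively for $k=2,3,\dots$ and for large $r$,
\[
n(R_{k+1},r^2)\ge c_k\,n(R_k,r)^2\log r .
\]
So we can fix $S=R_k$ such that $N:=n(S,r^{1/4})\ge(\log r)^A$ for all large $r$. Fix also $t$ such that $X$ is $(S,t)$-opaque.

From now on $r$ is large and satisfies \eqref{growth}. Put $\Lambda=2\exp((\log r)^A)\ge2r$. For each $c>0$, the number $r^{cN}$ eventually exceeds any fixed power of $\Lambda$.

\emph{Step 2. The gradient is small where $|f|\le S$.} Let $G=(G_1,G_2)=2\,\partial f/\partial z$, so that $|G|=|f'|$. The functions $G_j$ are entire. Neither vanishes identically, since otherwise $X$ would be a line. On $\overline D_{3r}$ we have $\log|G|\le\Lambda$.

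Let $Z$ be the set of zeros of $G_1G_2$ in $D_{2r}$, and let $d(z)$ be the distance from $z$ to $Z$. By Jensen's formula there are at most $C\Lambda$ such zeros, counted with multiplicity. The differentiated Poisson--Jensen formula gives
\[
|G_j'(z)/G_j(z)|\le C\Lambda\,(1+1/d(z))\qquad(|z|\le3r/2).
\]
We claim that
\begin{equation}\label{grad}
|z|\le r,\quad d(z)\ge\Lambda^{-6},\quad|f(z)|\le S\quad\Longrightarrow\quad|G(z)|\le\Lambda^9 .
\end{equation}
Put $\delta=\Lambda^{-8}$. On the disc of radius $\delta$ about such a point $z$ we have $|G_j'/G_j|\le1/(2\delta)$, and hence $|G'|\le|G(z)|/\delta$. Therefore
\[
\big|f(z+\zeta)-f(z)-\re(G(z)\zeta)\big|\le|G(z)|\,|\zeta|^2/(2\delta)\qquad(|\zeta|\le\delta).
\]
For $\xi=1$ or $\xi=i$ we have $|\re(G(z)\xi)|\ge|G(z)|/\sqrt2$. Suppose that $|G(z)|>2t^3/\delta$, and take $\zeta=\tau\xi$ with $\tau$ real and $|\tau|\le\sqrt2\,t/|G(z)|$. We find a segment of length $2t$, centred at $f(z)$, all of whose points are within $1/(2t)$ of $X$. This is impossible, so $|G(z)|\le2t^3\Lambda^8$, and \eqref{grad} follows.

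\emph{Step 3.} Let $T_1,\dots,T_N$ be the tracts counted by $n(S,r^{1/4})$. Let $U_i$ be the union of $T_i$ and the bounded components of its complement. The $U_i$ are disjoint simply connected domains, and $|f|=S$ on $\partial U_i$. Choose $s\in[\sqrt r,\sqrt r+1]$ such that $d\ge\Lambda^{-2}$ on $C_s$. There is an index $i$ for which the conclusion of Lemma \ref{thin} holds both between $r^{1/4}$ and $s$ and between $s$ and $r/2$. Write $U=U_i$. The first of these conclusions, applied to $(|f|-S)\mathbf 1_{T_i}$, gives
\begin{equation}\label{big}
\sup_{U\cap C_s}|f|\ge\tfrac12r^{N/1600}.
\end{equation}

Let $\chi$ be the harmonic measure in $U$ of $\partial U\cap\{d<2\Lambda^{-6}\}$. By (B2), we have $\chi\le C\Lambda\cdot\Lambda^{-2}$ on $U\cap C_s$. On $D_r$ define
\[
w=\big(\log|G|-9\log\Lambda-\Lambda\chi\big)^+\ \text{ in }U,\qquad w=0\ \text{ outside }U .
\]
This function tends to $0$ at every point of $\partial U\cap D_r$. Indeed, where $d<2\Lambda^{-6}$ we have $\chi\to1$, and elsewhere \eqref{grad} applies. So $w$ is continuous and subharmonic, and $w\le\Lambda$. The second conclusion of Lemma \ref{thin} gives
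\[
M(s,w)\le2\Lambda\,(2s/r)^{N/400}\le1 .
\]
Hence $|G|\le C\Lambda^9$ on $U\cap C_s$. The circle $C_s$ also meets the other domains $U_j$, so every point of $U\cap C_s$ is joined to $\partial U$ by an arc of $C_s$ in $U$. Integrating along this arc, we get $|f|\le S+Cs\Lambda^9\le\Lambda^{10}$ on $U\cap C_s$. This contradicts \eqref{big}.
\end{proof}

\section{\bf Consequences for tubes}\label{tubes}

Recall that $T_\omega$ is Kobayashi hyperbolic if and only if $|f'(0)|$ is bounded, locally uniformly in $f(0)$, over all harmonic maps $f:D_1\to\omega$. See \cite[Proposition 4 and the appendix]{L} or \cite[Theorem 13.6.2]{JP}. Theorem \ref{main} therefore gives the following criterion.

\begin{corollary}\label{tube}
Let $\omega\subset\R^2$ be a domain and $1\le\kappa<2$. If $\omega$ is $\big(R,\exp((\log R)^\kappa)\big)$-opaque for all large $R$, then $T_\omega$ is Kobayashi hyperbolic.
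\end{corollary}

Here are three situations where the hypothesis is easily checked.

\begin{corollary}\label{cases}
The conclusion of Theorem \ref{main} holds in each of the following cases. In particular, every domain contained in $X$ has a hyperbolic tube.
\begin{enumerate}
\item There are no two sequences in $X$ tending to infinity in opposite limiting directions.
\item $\overline X$ contains no line, and $X=\Phi(X)$ for an affine map $\Phi$ whose linear part has both eigenvalues of modulus greater than $1$.
\item Almost surely, when $X$ is the complement of the closed unit discs centred at the points of a Poisson process of intensity $(1+|x|)^{-\beta}dx$, with $0\le\beta<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. There is a $C$ such that $X$ is $(R,CR)$-opaque for all $R\ge1$. Otherwise there are segments within distance $1$ of $X$ whose length tends to infinity and is arbitrarily large compared with the norm of the midpoint. Their ends give two opposite limiting directions.

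2. Put the fixed point of $\Phi$ at the origin, and choose $t$ such that $X$ is $(1,t)$-opaque. Given a large $R$, take $j=O(\log R)$ with $\|\Phi^{-j}\|\le1/R$. Applying $\Phi^{-j}$ to segments shows that $X$ is $(R,t\|\Phi^j\|)$-opaque, and $t\|\Phi^j\|\le R^C$.

3. Let $n$ be a large integer. Every segment of length $2n$ with midpoint of norm at most $n$ is within Hausdorff distance $1/10$ of one of $O(n^4)$ segments with ends in $\frac1{10}\mathbb Z^2$. The $1/4$-neighbourhood of each of these contains no point of the process with probability at most $\exp(-cn^{1-\beta})$. By the Borel--Cantelli lemma, almost surely $X$ is $(n,n)$-opaque for all large $n$.
\end{proof}

\noindent{\bf Remarks.}

1. The first case is a Landau form of Llorente's theorem \cite[Theorem 1.1]{Ll}, and so it contains the theorems of Lewis and Picard.

2. The second case covers the three families of \cite[Theorem 1.1]{HI}. For closed sets invariant under such a map $\Phi$ it gives an exact criterion: $X+i\R^2$ contains a nonconstant entire curve if and only if $X$ contains a line. This is special to the plane. The parabola $\{w=z^2\}\subset\C^2=\R^4$ is invariant under $(z,w)\mapsto(2z,4w)$ and contains no real line, yet it is the range of an entire harmonic map.

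3. In the third case the exponent $1$ is critical. If $\beta>1$, the line $x_2=c$ lies in $X$ with probability tending to $1$ as $c\to\infty$. So almost surely $X$ contains a line.

\subsection{An entire curve without lines}

Let $\mathcal K\subset\R^2$ be the union of the three rectangles
\[
[3.5,\,4.5]\times[-0.6,\,0.6],\qquad[39,41]\times[3,41],\qquad[39,41]\times[-41,-3]
\]
and of their reflections in the diagonal $x_1=x_2$. Given a sequence $(R_k)_{k\ge1}$ with $R_{k+1}\ge200R_k$, we consider the domain
\[
\omega=\R^2\setminus\bigcup_{k\ge1}R_k\mathcal K .
\]

\begin{theorem}\label{example}
There is an absolute constant $R_*$ such that the following holds whenever $R_1\ge R_*$.
\begin{enumerate}
\item The closure of $\omega$ contains no line.
\item If $R_{k+1}\le\exp((\log R_k)^\kappa)$ for some $\kappa<2$ and all large $k$, then $T_\omega$ is Kobayashi hyperbolic.
\item If $R_{k+1}\ge\exp\exp\exp R_k$ for all $k$, then there is a nonconstant holomorphic map $F:\C\to T_\omega$.
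\end{enumerate}
\end{theorem}

In the last case, $\re F$ is a nonconstant entire harmonic map whose range has no line in its closure. The construction uses the following lemma, which is proved in the appendix.

\begin{lemma}\label{entire}
For every sufficiently large $R$ there is an entire function $h$ such that
\[
|h(w)|\le1/R\ \text{ if }|\re w|\le R,\qquad|h(w)-R|\le1/R\ \text{ if }|\re w|\ge2R,
\]
and $|h(w)|\le\frac12\exp\exp m$ whenever $|w|\le m$ and $m\ge R$.
\end{lemma}

\begin{proof}[Proof of the theorem]
We first show that $\omega$ is $(R_k/100,100R_k)$-opaque. Take a segment of length $200R_k$ with midpoint $x^0$, where $|x^0|\le R_k/100$. By symmetry we may assume that it is parallel to $(1,\mu)$ with $|\mu|\le1$. Consider its point $x^0+4R_k(1,\mu)$ if $|\mu|\le1/10$, and its point $x^0+40R_k(1,\mu)$ otherwise. This point lies in $R_k\mathcal K$, at distance at least $R_k/10$ from $\omega$. This proves (1).

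It also follows that $\omega$ is $(R,100R_{k+1})$-opaque whenever $R_k\le100R\le R_{k+1}$. So (2) is a consequence of Corollary \ref{tube}, applied with a slightly larger exponent.

We turn to (3), and write $\|\cdot\|$ for the maximum norm. Let $h_k$ be given by Lemma \ref{entire} with $R=R_k$. Put
\[
\Psi_k(w_1,w_2)=\big(w_1+h_k(w_2),\ w_2+h_k(w_1)\big),
\]
and define $F_0(\zeta)=(\zeta,0)$, $F_k=\Psi_k\circ F_{k-1}$ and $f_k=\re F_k$. The range of $f_{k-1}$ will lie in a thin cross. The map $\Psi_k$ cuts the four arms of this cross and displaces their outer parts, at the price of creating four transverse strips, which the next map cuts in turn.

\emph{Step 1. The ranges.} We show by induction that every point $x$ of $f_{k-1}(\C)$ satisfies
\begin{equation}\label{cross}
\min(|x_1|,|x_2|)\le R_k/100 .
\end{equation}
This is clear for $k=1$. Assume it for $k$, and write $x=f_{k-1}(\zeta)$ and $x'=f_k(\zeta)$. If $|x_2|\le R_k/100$, then $|x_1'-x_1|\le1/R_k$, and one of the following holds:
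\begin{itemize}
\item[(i)] $|x_1|\le R_k$ and $|x_2'-x_2|\le1/R_k$;
\item[(ii)] $R_k<|x_1|<2R_k$;
\item[(iii)] $|x_1|\ge2R_k$ and $|x_2'-R_k|\le R_k/50$.
\end{itemize}
If $|x_1|\le R_k/100$, the same is true with the indices exchanged. In all six cases $\min(|x_1'|,|x_2'|)\le3R_k$, which gives \eqref{cross} for $k+1$. Inspection of the six cases also gives
\begin{gather}
\|x'\|\le R_k/2\ \Longrightarrow\ \|x'-x\|\le1/R_k,\label{stable}\\
|x_1'|\ge3R_k\ \Longrightarrow\ 0.9\,R_k\le|x_2'|\le2.1\,R_k,\label{gap}
\end{gather}
and \eqref{gap} holds with the indices exchanged as well.

\emph{Step 2. Convergence.} Fix $r$ and let $m_k=\max_{\overline D_r}\|F_k\|$. If $m_{k-1}\le R_k$ for some $k$, then $\|F_k-F_{k-1}\|\le1/R_k$ on $\overline D_r$, and $m_k\le R_{k+1}$. By induction, the sequence $(F_j)$ then converges uniformly on $\overline D_r$.

Suppose instead that $m_{k-1}>R_k$ for all $k$. Lemma \ref{entire} gives $m_k\le\exp\exp m_{k-1}$. Writing $\exp_j$ for the $j$-th iterate of the exponential, we obtain
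\[
\exp_{3k}(R_1)\le R_{k+1}<m_k\le\exp_{2k}(m_0).
\]
Then $\exp_k(R_1)<m_0$ for all $k$, which is absurd.

So $F_k$ converges locally uniformly to an entire map $F$. On $\overline D_1$ we have $\|F-F_0\|\le\sum1/R_k<1/4$, so $F$ is not constant.

\emph{Step 3. The map $f=\re F$ avoids $R_k\mathcal K$.} Suppose that $f(\zeta)\in R_k\mathcal K$. Then $\|f_j(\zeta)\|\le42R_k$ for all large $j$. We apply \eqref{stable} with decreasing indices, down to $k+1$, which is possible because $43R_k\le R_{k+1}/2$. This gives
\[
\|f(\zeta)-f_k(\zeta)\|\le\sum_{j>k}1/R_j\le1 .
\]
Up to an exchange of indices, the point $x'=f_k(\zeta)$ therefore satisfies $x_1'\ge3R_k$, and either $|x_2'|\le0.7R_k$ or $|x_2'|\ge2.9R_k$. This contradicts \eqref{gap}.
\end{proof}

\noindent{\bf Remark.} When $R_{k+1}=\exp\exp\exp R_k$, the domain $\omega$ is $(R,100\exp\exp\exp(100R))$-opaque for all large $R$. So Theorem \ref{main} becomes false if the bound on $t$ is relaxed to a triple exponential. We do not know what happens for $t=e^R$.

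\section{\bf Appendix on an entire function}

We prove Lemma \ref{entire}. The method, by a Cauchy integral, is the classical one for constructing entire functions which are bounded outside a strip \cite[Part III, Problems 158--160]{PS}. The constants $C$ below are absolute.

Put $p=5\log R$ and $\psi(\zeta)=\exp(p\cos2\pi\zeta)$. This function has period $1$. Within distance $1/6$ of the lines $\re\zeta=\pm1/2$ we have
\[
|\psi(\zeta)|\le\exp\big(-\tfrac p2\cosh(2\pi\im\zeta)\big).
\]
For $w$ not on these lines, oriented upwards, define
\begin{align*}
J(w)&=\frac1{2\pi i}\Big(\int_{\re\zeta=1/2}-\int_{\re\zeta=-1/2}\Big)\frac{\psi(\zeta)\,d\zeta}{\zeta-w}\\
&=-\frac1{2\pi i}\int_{\re\zeta=1/2}\frac{\psi(\zeta)\,d\zeta}{(\zeta-w)(\zeta-1-w)} .
\end{align*}
Without changing $J(w)$, we can translate both lines by the same amount, at most $1/6$, so that they are at distance at least $1/6$ from $w$. This gives
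\[
|J(w)|\le Ce^{-p/2}(1+|w|)^{-2}.
\]
Let $g=\psi-J$ in the strip $|\re w|<1/2$, and $g=-J$ outside its closure. By Cauchy's formula these two definitions fit together to give an entire function $g$.

By periodicity, $I=\int_{-1/2}^{1/2}\psi(x+iy)\,dx$ does not depend on $y$. Taking $y=0$ and using the convexity of the exponential, we see that $I\ge1$. The function
\[
q(w)=\frac1I\int_{-\infty}^0g(w+x)\,dx
\]
is entire. The integral of $|J|$ along any horizontal line is at most $Ce^{-p/2}=CR^{-5/2}$. Therefore
\[
|q(w)|\le CR^{-5/2}\ \text{ if }\re w\le-\tfrac12,\qquad|q(w)-1|\le CR^{-5/2}\ \text{ if }\re w\ge\tfrac12,
\]
and everywhere $|q(w)|\le C+\exp(p\cosh(2\pi\im w))$. We take
\[
h(w)=R\,q\Big(\frac wR-\frac32\Big)+R\,q\Big(-\frac wR-\frac32\Big).
\]
For large $R$ the first two assertions of the lemma follow. If $|w|\le m$ and $m\ge R$, then
\[
|h(w)|\le2m\big(C+\exp(5\,e^{2\pi m/R}\log m)\big)\le\tfrac12\exp\exp m,
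\]
again provided that $R$ is large. \qed

\begin{thebibliography}{99}

\bibitem{A} L.~Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta Math. 65 (1935), 157--194.

\bibitem{BD} F.~Berteloot and J.~Duval, \emph{Sur l'hyperbolicit\'e de certains compl\'ementaires}, Enseign. Math. 47 (2001), 253--267.

\bibitem{DE} P.~G.~Dixon and J.~Esterle, \emph{Michael's problem and the Poincar\'e--Fatou--Bieberbach phenomenon}, Bull. Amer. Math. Soc. 15 (1986), 127--187.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem{H} W.~K.~Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{HI} A.~Huckleberry and A.~Isaev, \emph{On the Kobayashi hyperbolicity of certain tube domains}, Proc. Amer. Math. Soc. 141 (2013); arXiv:1111.3388.

\bibitem{I1} A.~Isaev, \emph{On the Kobayashi hyperbolicity of tube domains in $\C^2$}, arXiv:1508.07692.

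\bibitem{I2} A.~Isaev, \emph{On necessary and sufficient conditions for the Kobayashi hyperbolicity of tube domains in $\C^2$}, J. Math. Anal. Appl. (2018); arXiv:1711.04487.

\bibitem{JP} M.~Jarnicki and P.~Pflug, \emph{Invariant distances and metrics in complex analysis}, second edition, de Gruyter, 2013.

\bibitem{Le} J.~L.~Lewis, \emph{Picard's theorem and Rickman's theorem by way of Harnack's inequality}, Proc. Amer. Math. Soc. 122 (1994), 199--206.

\bibitem{Ll} J.~G.~Llorente, \emph{On the range of harmonic maps in the plane}, Ann. Acad. Sci. Fenn. Math. 45 (2020), 915--930.

\bibitem{L} J.-J.~Loeb, \emph{Applications harmoniques et hyperbolicit\'e de domaines tubes}, arXiv:math/0610796.

\bibitem{PS} G.~P\'olya and G.~Szeg\H o, \emph{Problems and theorems in analysis I}, Springer, 1972.

\end{thebibliography}
\end{document}
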